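\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Heegaard splittings and character varieties]{Heegaard splittings and the dimension of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact $3$-manifold with non-empty boundary, $t$ of whose boundary components are tori. Let $G$ be a complex reductive group of dimension $d$ and semisimple rank $r$, with center of dimension $z$. Extending a theorem of Thurston, Falbel and Guilloux \cite{FG} gave the bound
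$$\dim X_0\geq rt-d\chi(M)+z$$
for the components $X_0$ of the character variety which contain a strongly irreducible, boundary regular representation.

We give a short proof, by counting equations in one Heegaard splitting. For $\SL(n,\C)$ it needs no boundary hypothesis. An example in $\PGL(4,\C)$ shows that, in general, the word ``minimal'' cannot be dropped from the definition of regularity.
\end{abstract}

\maketitle

\section*{Introduction}

A count of generators and relations bounds the dimension of the character variety of a $3$-manifold from below, in terms of the Euler characteristic. This count does not see the boundary tori. Thurston \cite[Theorem 5.6]{Thurston} and Culler--Shalen \cite[Proposition 3.2.1]{CS} showed that, for $\SL(2,\C)$ and under mild hypotheses, each torus adds one to the bound. Falbel and Guilloux \cite[Theorem 5]{FG} showed that, for a reductive group, each torus adds the rank. There are also versions for orbifolds, by Porti \cite{Porti}, for $\PSL(2,\C)$, by Tillmann and Yao \cite{TY}, and for Klein bottle boundaries, by Choi, Porti and Yoon \cite{CPY}. At reduced points of the representation scheme, such bounds can be obtained from cohomology instead; see for instance \cite[Lemma 2.3]{BH}.

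The proof in \cite{FG} follows Thurston's induction on the number of tori. One drills out a curve to turn a torus into a surface of genus two, and then controls the loss of dimension when the hole is filled. The representation has to be irreducible on the new surface. Finding a suitable curve involves Zariski closures and Steinberg's theory of regular elements.

In this paper we use a Heegaard surface instead. It carries the whole fundamental group, so the representation is automatically irreducible on it. There is then no curve to find and no induction. We start with $\SL(n,\C)$ and toral boundary, where the bound is the usual estimate for the dimension of an intersection.

The general result, Theorem \ref{thm:general}, rests on two lemmas. The first says that the relation of the Heegaard surface makes some equations redundant, and it comes down to the local injectivity of an immersion. The second bounds the dimension of the variety of commuting pairs. Both are proved in full, and $M$ need not be orientable.

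One point in the statement needs care. In \cite{FG}, a commutative subgroup is regular when its centralizer has ``the minimal dimension $r+z$''. If $[G,G]$ is not simply connected, commuting pairs may have smaller centralizers. If one then keeps the number $r+z$ and forgets minimality, the theorem is false (Remark \ref{rem:example}). We keep minimality, and require it only among nearby pairs. For semisimple $G$, every boundary holonomy that this excludes occurs in a counterexample. If $[G,G]$ is simply connected, nothing is excluded.

The ingredients have known sources. Intersecting the representation spaces of the two sides of a Heegaard splitting is Casson's idea \cite{AM}; see \cite{Curtis} for a complex group and \cite{CM} for manifolds with boundary. The derivative of the surface relation goes back to Weil \cite{Weil} and Goldman \cite{Goldman}. The second lemma is a variant of Richardson's theorem \cite{Ri}, and it uses his reduction to nilpotent pairs. A dimension count is also used to rule out nilpotent pairs by Roman and Guralnick \cite{RG}.

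\section{A model case}\label{s:SLn}

Throughout, $M$ is a compact connected $3$-manifold with fundamental group $\Gamma$ and boundary components $S_1,\dots,S_m$, where $m\geq1$. Exactly $t$ of them are tori. We write $R_0$ for an irreducible component of $\Hom(\Gamma,G)$, and $X_0$ for its image in $X(\Gamma,G)=\Hom(\Gamma,G)/\!/G$.

Build $M$ from a collar of $\partial M$ by attaching $1$-handles, then $g$ two-handles, then a single $3$-handle. Let $W$ be the union of the collar and the $1$-handles. It is connected, so the number of $1$-handles is $m-1+k$ with $k\geq0$. Writing $F_k$ for the free group of rank $k$, we have
\begin{equation}\label{eq:W}
\pi_1W=\pi_1S_1*\dots*\pi_1S_m*F_k,\qquad \chi(M)=\chi(\partial M)-m-k+g.
\end{equation}
Turned upside down, the remaining handles form a handlebody $H$ of genus $g$. This is a Heegaard splitting $M=W\cup_\Sigma H$, with $\Sigma=\partial H$. The group $\pi_1\Sigma$ maps onto $\pi_1W$, onto $\pi_1H$ and onto $\Gamma$.

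For the rest of this section let $G=\SL(n,\C)$, so that $d=n^2-1$ and $r=n-1$.

\begin{thm}\label{thm:SLn}
Suppose that $M$ is orientable and that its boundary consists of $t$ tori. If $R_0$ contains an irreducible representation $\rho$, then
$$\dim X_0\geq (n-1)t.$$
\end{thm}

\begin{proof}
By van Kampen's theorem,
$$\Hom(\Gamma,G)=\Hom(\pi_1W,G)\cap\Hom(\pi_1H,G)\quad\text{inside }\Hom(\pi_1\Sigma,G).$$
Since $\rho$ is irreducible on $\pi_1\Sigma$, the ambient variety is smooth of dimension $(2g-1)d$ at $\rho$ \cite[\S1]{Goldman}. The variety $\Hom(\Z^2,G)$ is irreducible of dimension $d+r$ \cite[Theorem C]{Ri}, and $k=g-t$ by \eqref{eq:W}. So $\Hom(\pi_1W,G)$ is irreducible of dimension $gd+rt$, while $\Hom(\pi_1H,G)=G^g$. Hence
$$\dim R_0\geq (gd+rt)+gd-(2g-1)d=rt+d.$$
Passing to the quotient subtracts $d$.
\end{proof}

The general proof is the same count, with direct arguments in place of the theorems of Goldman and Richardson.

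\section{Background on representation varieties and reductive groups}

From now on $G$ is a complex reductive group, connected as in \cite[\S2]{Sikora}. It has dimension $d$, its center has dimension $z$, and its maximal tori have dimension $r+z$. A superscript on its Lie algebra $\fg$ denotes fixed vectors for the adjoint action.

\subsection{Counting equations}

Varieties are affine and reduced, and ``near'' refers to the usual topology. We use Krull's principal ideal theorem in the following form.

\begin{itemize}
\item[(K)] Let $R\subset Y$ be a closed subvariety which, near a point $p\in R$, is the zero set of $N$ regular functions on $Y$. If all components of $Y$ through $p$ have dimension at least $D$, then all components of $R$ through $p$ have dimension at least $D-N$.
\end{itemize}

\subsection{Reductive groups}

Fix a non-degenerate invariant symmetric bilinear form on $\fg$. For any isometries $u_j$ of this form,
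\begin{equation}\label{eq:perp}
\Big(\sum_j (u_j-1)\fg\Big)^{\perp}=\bigcap_j\ker(u_j-1).
\end{equation}
We also use two textbook facts. The centralizer of two commuting semisimple elements of $G$ has reductive identity component \cite[\S\S8--9]{Steinberg}. A semisimple Lie algebra has finitely many nilpotent orbits \cite[Chapter 3]{CMc}.

\subsection{Irreducibility}

\begin{defi}[Irreducibility]
A representation into $G$ is \emph{irreducible} if no proper parabolic subgroup contains its image. It is \emph{strongly irreducible} if it stays irreducible on every subgroup of finite index.
\end{defi}

Irreducible representations form a Zariski open set, their centralizers are finite extensions of the center of $G$, and their orbits are closed \cite[Propositions 27 and 15, Theorem 30]{Sikora}. Such an orbit has the largest possible dimension, $d-z$. So it lies in the closure of no other orbit, and it is a whole fiber of the quotient map. Hence, if $R_0$ contains an irreducible representation,
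\begin{equation}\label{eq:quotient}
\dim X_0=\dim R_0-d+z.
\end{equation}

\subsection{Regularity}

View $\tau\in\Hom(\Z^2,G)$ as a commuting pair $(a,b)$, and let $c(\tau)=\dim\fg^{a,b}$ be the dimension of its centralizer.

\begin{defi}[Regularity]
The pair $\tau$ is \emph{regular} if $c(\tau)=r+z$ and this value is minimal among commuting pairs near $\tau$. More generally, it is \emph{weakly regular} if $c\geq r+z$ near $\tau$. A representation of $\Gamma$ is (\emph{weakly}) \emph{boundary regular} if its restriction to each boundary torus is (weakly) regular.
\end{defi}

The next two remarks explain this definition. They are not used in the proof of Theorem \ref{thm:general}.

\begin{rem}\label{rem:automatic}
\emph{If $[G,G]$ is simply connected, every commuting pair is weakly regular. For any $G$, so is every commuting pair contained in a Borel subgroup.}

Indeed, let $\widetilde G\to G$ be a finite cover by the product of a torus and a simply connected semisimple group. The commutator of lifts of $a$ and $b$ lies in the finite kernel, so it is locally constant on $\Hom(\Z^2,G)$. In the first case it is trivial because $[\widetilde G,\widetilde G]$ injects into $G$. In the second it is trivial because it is unipotent. Now $\Hom(\Z^2,\widetilde G)$ is irreducible \cite[Theorem C]{Ri}, so the pairs lying in a maximal torus are dense in it. By semicontinuity, $c\geq r+z$ on every pair which lifts to a commuting pair.

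In particular, the strongly regular representations of $\Z^2$ used by Porti \cite{Porti} are regular.
\end{rem}

\begin{rem}\label{rem:example}
\emph{Let $G$ be semisimple. If $\tau$ is not weakly regular, then the bound $\dim X_0\geq rt-d\chi(M)$ fails for some manifold with $t=1$, at a strongly irreducible representation equal to $\tau$ on the torus.}

Indeed, some component $C$ of $\Hom(\Z^2,G)$ through $\tau$ contains a pair $(a,b)$ with $c(a,b)<r$. The differential of the commutator map there is $(\xi,\eta)\mapsto(1-\Ad b)\xi-(1-\Ad a)\eta$. By \eqref{eq:perp} it has rank $d-c(a,b)$, so $\dim C<d+r$. Let $M$ be $T^2\times[0,1]$ with $d$ one-handles attached to $T^2\times\{1\}$. Then $\Gamma=\Z^2*F_d$, $t=1$ and $\chi(M)=-d$. Extend $\tau$ by sending the free generators to the exponentials of a basis of $\fg$ made of nilpotent elements. The result is Zariski dense, hence strongly irreducible. It lies on the component $R_0=C\times G^d$, and \eqref{eq:quotient} gives $\dim X_0<r+d^2=rt-d\chi(M)$.

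This can happen with $c(\tau)=r$. In $\PGL(4,\C)$, where $r=3$, take
$$a_\lambda=\begin{pmatrix}D_\lambda&0\\0&-D_\lambda\end{pmatrix},\qquad
b=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix},\qquad
D_\lambda=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}.$$
The matrices $a_\lambda$ and $b$ anticommute, so they commute in $\PGL(4,\C)$. For $\lambda$ near $1$, the space $\fg^{a_\lambda,b}$ consists of the matrices $\mathrm{diag}(x,x)$ with $x\in\mathfrak{sl}(2,\C)$ commuting with $D_\lambda$. Thus $c(a_1,b)=3$, but $c(a_\lambda,b)=1$ for nearby $\lambda\neq1$. So \cite[Theorem 5]{FG} does not hold if regularity is read as the equality $c(\tau)=r+z$ alone. The pair $(a_1,b)$ is built from the Klein four group in $\PSL(2,\C)$, which is also excluded in \cite[Proposition 8]{TY}.
\end{rem}

\section{The general case}

Let $w:\Gamma\to\{\pm1\}$ be the orientation character of $M$.

\begin{thm}\label{thm:general}
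Let $G$ be a connected complex reductive group of dimension $d$ and semisimple rank $r$, with center of dimension $z$. Let $M$ be a compact connected $3$-manifold with non-empty boundary, having $t$ boundary tori. If an irreducible component $R_0$ of $\Hom(\Gamma,G)$ contains a strongly irreducible, boundary regular representation $\rho$, then its image $X_0$ in $X(\Gamma,G)$ satisfies
$$\dim X_0\geq rt-d\chi(M)+z.$$
It is enough that $\rho$ be irreducible on $\ker w$ and weakly boundary regular.
\end{thm}

We work under these weaker hypotheses, with the splitting $M=W\cup_\Sigma H$ of Section \ref{s:SLn}. Put $\zeta=z$ if $M$ is orientable and $\zeta=0$ otherwise.

\subsection{The two key lemmas}

The surface $\Sigma$ is a sphere with $2g$ holes, joined in pairs by $g$ tubes. This gives the usual generators $a_j,b_j$ of $\pi_1\Sigma$, with the relation
\begin{equation}\label{eq:relation}
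\prod_{j=1}^g a_j\,b_j^{\varepsilon_j}\,a_j^{-1}\,b_j^{-1}=1,\qquad \varepsilon_j=w(a_j).
\end{equation}
Here $a_j$ runs along the $j$-th tube and $b_j$ is its meridian. The meridians are the attaching circles of the $2$-handles. Hence $\Gamma$ is generated by the $a_j$, and
$$\Hom(\Gamma,G)=\{\sigma\in\Hom(\pi_1W,G)\mid \sigma(b_1)=\dots=\sigma(b_g)=1\}.$$
Locally these are $gd$ equations. The relation \eqref{eq:relation} makes $d-\zeta$ of them redundant.

\begin{lem}\label{lem:equations}
Near $\rho$, the variety $\Hom(\Gamma,G)$ is the zero set of $N=(g-1)d+\zeta$ regular functions on $\Hom(\pi_1W,G)$.
\end{lem}

\begin{proof}
For $A,B\in G^g$ put $\mu(A,B)=\prod_j A_jB_j^{\varepsilon_j}A_j^{-1}B_j^{-1}$. Writing $\one=(1,\dots,1)$, we have $\mu(A,\one)=1$ for all $A$. Let $A^0=(\rho(a_j))_j$. The differential of $B\mapsto\mu(A^0,B)$ at $\one$ is
$$L:\fg^g\to\fg,\qquad L(\xi)=\sum_j\big(\varepsilon_j\Ad\rho(a_j)-1\big)\xi_j.$$
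By \eqref{eq:perp}, the orthogonal of its image is
$$\{v\in\fg\mid \Ad\rho(\gamma)v=w(\gamma)v\text{ for all }\gamma\in\Gamma\}.$$
Such a vector is fixed by the irreducible group $\rho(\ker w)$, so it is central. This space is therefore the center of $\fg$ if $w$ is trivial, and zero otherwise. Hence $L$ has rank $d-\zeta$, and $\dim\ker L=N$.

Choose a regular map $f:G^g\to\C^N$ with $f(\one)=0$, whose differential at $\one$ is injective on $\ker L$. Then
$$\Phi(A,B)=\big(A,\ \mu(A,B),\ f(B)\big)$$
is an immersion at $(A^0,\one)$, so it is injective near that point. Let $\sigma\in\Hom(\pi_1W,G)$ be near $\rho$, and put $A=(\sigma(a_j))_j$ and $B=(\sigma(b_j))_j$. By \eqref{eq:relation}, $\mu(A,B)=1$. If $f(B)=0$, then $\Phi(A,B)=(A,1,0)=\Phi(A,\one)$, and so $B=\one$. Thus, near $\rho$, the condition $B=\one$ is equivalent to the $N$ equations $f(B)=0$.
\end{proof}

The second lemma accounts for the term $rt$. In \cite[Lemma 7]{FG} the corresponding dimension is read off from a space of cocycles, which presupposes that the scheme of commuting pairs is generically reduced. We give a direct argument.

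\begin{lem}\label{lem:torus}
If $\tau$ is weakly regular, every component $C$ of $\Hom(\Z^2,G)$ through $\tau$ has dimension at least $d+r+z$.
\end{lem}

\begin{proof}
Choose a point $(a,b)\in C$ which is smooth in $\Hom(\Z^2,G)$, and at which the algebraic multiplicity of the eigenvalue $1$ of $\Ad a$ takes its least value on $C$. Such points form a dense Zariski open subset of $C$. We may therefore take $(a,b)$ near $\tau$, so that $\dim\fg^{a,b}\geq r+z$.

\smallskip
\noindent{\bf The element $a$ is semisimple.}
Write the Jordan decompositions $a=a_se^x$ and $b=b_se^y$. The nilpotent elements $x,y$ commute, and they lie in the semisimple part $\fs$ of the reductive algebra $\fg^{a_s,b_s}$. Let $V\subset\fs\times\fs$ be the variety of commuting pairs.

For $(x',y')\in V$ near $(x,y)$, the pair $(a',b')=(a_se^{x'},b_se^{y'})$ commutes and is near $(a,b)$, so it lies in $C$. By the choice of $a$, the eigenvalues of $\Ad a'$ which are near $1$ are equal to $1$. On $\fs$ we have $\Ad a'=e^{\ad x'}$, and the eigenvalues of $\ad x'$ are small. They must vanish, so $x'$ is nilpotent. There are finitely many nilpotent orbits in $\fs$. The pairs in $V$ with first entry in a given orbit form a set of dimension $\dim\fs$, that of the orbit plus that of a centralizer. So $V$ has dimension at most $\dim\fs$ at $(x,y)$.

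Suppose that $x\neq0$, and choose $v\in\fs$ with $\kappa(x,v)\neq0$, where $\kappa$ is the Killing form of $\fs$. We always have $\kappa(x',[x',y'])=0$. So, for $x'$ near $x$, the condition $[x',y']\in\C v$ already forces $[x',y']=0$. Thus $V$ is defined near $(x,y)$ by $\dim\fs-1$ equations. By (K) its dimension there is at least $\dim\fs+1$, a contradiction. Hence $x=0$.

\smallskip
\noindent{\bf The dimension of $C$.}
The pair $(a,b)$ keeps commuting if we conjugate it, or if we multiply one entry by an element of the centralizer of the other. Identify $T_{(a,b)}C$ with a subspace of $\fg\oplus\fg$ by right translation. These deformations show that the first projection $T_{(a,b)}C\to\fg$ has kernel containing $0\oplus\fg^a$, and image containing $(1-\Ad a)\fg+\fg^{a,b}$. The last sum is direct because $a$ is semisimple. As $(a,b)$ is a smooth point,
\[\dim C\geq\dim\fg^a+(d-\dim\fg^a)+\dim\fg^{a,b}\geq d+r+z.\qedhere\]
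\end{proof}

\subsection{The other boundary components}\label{s:other}

The group $\pi_1S_i$ has a presentation with $2-\chi(S_i)$ generators and one relator, which is empty for a sphere. If $M$ is orientable, so is $S_i$, and the relator takes its values in $[G,G]$, a smooth variety of dimension $d-z$. In all cases, then, it imposes $d-\zeta$ equations locally. By (K), every component of $\Hom(\pi_1S_i,G)$ has dimension at least
$$d\big(1-\chi(S_i)\big)+\zeta.$$
When $S_i$ is a torus, Lemma \ref{lem:torus} improves this by at least $r$ for the components through the restriction of $\rho$.

\subsection{Conclusion}

By \eqref{eq:W}, $\Hom(\pi_1W,G)=\prod_i\Hom(\pi_1S_i,G)\times G^k$. By \S\ref{s:other}, each of its components through $\rho$ has dimension at least
$$d\big(m-\chi(\partial M)+k\big)+m\zeta+rt=d\big(g-\chi(M)\big)+m\zeta+rt.$$
Subtracting the $(g-1)d+\zeta$ equations of Lemma \ref{lem:equations}, we obtain from (K)
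$$\dim R_0\geq rt-d\chi(M)+d+(m-1)\zeta.$$
Since $m\geq1$, formula \eqref{eq:quotient} gives
$$\dim X_0\geq rt-d\chi(M)+z+(m-1)\zeta\geq rt-d\chi(M)+z.$$
This proves Theorem \ref{thm:general}.\qed

\begin{rem}
Let $M$ be orientable and $[G,G]$ simply connected, as for $\SL(n,\C)$ or $\GL(n,\C)$. By Remark \ref{rem:automatic}, the proof gives $\dim X_0\geq rt-d\chi(M)+mz$ for every component which contains an irreducible representation.
\end{rem}

\end{document}
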